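\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Sharp Cohomology Bounds and Two-Stage Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an elliptic two-stage Sullivan model, whatever its
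differential, has at least as much cohomology as the Koszul complex of
generic quadratic forms with the same numbers of generators. This
improves the lower bound of Jessup and Lupton by a factor that is
exponential in the number of first-stage generators, and we determine
the best possible such factor exactly. Together with a new upper bound
for the toral rank of an elliptic space, it proves the toral rank
conjecture in new cases, with no restriction on the degrees of the
generators.
\end{abstract}

\maketitle

\section{Introduction}

A torus action on a space $X$ is called \emph{almost-free} when all its
isotropy groups are finite. The \emph{toral rank} $\rk(X)$ is the largest
dimension of a torus that can act on $X$ in this way. Halperin proposed
that a large toral rank forces a large cohomology
\cite[Prob.1.4]{Hal85}.

\begin{conjecture}[The toral rank conjecture]\label{conj:TRC}
Every simply connected finite complex $X$ satisfies
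$\dim H(X;\Q)\geq 2^{\rk(X)}$.
\end{conjecture}

Our spaces are simply connected finite complexes, and we study them
through their Sullivan minimal models $(\Lambda W,d)$, for which see
\cite{FHT}. A model, or a space that it models, is \emph{elliptic} if
both $W$ and $H(\Lambda W,d)$ have finite dimension. We then put
$\chi_\pi=\dim W^{\even}-\dim W^{\odd}$. The \emph{associated pure model}
has the differential that vanishes on $W^{\even}$ and sends
$\xi\in W^{\odd}$ to the component of $d\xi$ in $\Lambda W^{\even}$. When
$W$ is finite-dimensional, a minimal model has finite-dimensional
cohomology if and only if its associated pure model does
\cite[Prop.1]{Hal77}, \cite[Prop.32.4]{FHT}.

A minimal model is \emph{two-stage} if $W=U\oplus V$, with $dU=0$ and
$dV\subseteq\Lambda U$. If it is also elliptic, then $V=V^{\odd}$
\cite[Sec.2.1]{JL}. We say that such a model $\Lambda(U,V)$ has
\emph{type} $(p,q,r)$, where
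\[
p=\dim U^{\odd},\qquad q=\dim U^{\even},\qquad r=\dim V .
\]
Finiteness of the associated pure model gives $r\geq q$, and we have
$-\chi_\pi=p+r-q$.

Torus actions enter as follows. Let $A_n$ be an $n$-dimensional vector
space in degree $2$. The \emph{rational toral rank} $\rk_0(X)$ is the
largest $n$ for which there is a Koszul--Sullivan extension
\begin{equation}\label{eq:Borel}
(\Lambda A_n,0)\to(\Lambda A_n\otimes\Lambda W,D)\to(\Lambda W,d)
\end{equation}
whose middle term has finite-dimensional cohomology. One has
$\rk(X)\leq\rk_0(X)$ \cite[Prop.4.2]{Hal85}. For elliptic spaces, Allday
and Halperin showed that $\rk_0(X)\leq-\chi_\pi$ \cite{AH}.

Jessup and Lupton \cite[Th.2.3]{JL} proved that a model of type
$(p,q,r)$ satisfies
\begin{equation}\label{eq:JL}
\dim H\big(\Lambda(U,V)\big)\geq 2^{r-q}.
\end{equation}
They deduced Conjecture~\ref{conj:TRC} for two-stage spaces whose
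generators lie in certain ranges of degrees \cite[Cor.2.11]{JL}.
Walker's later theorem on total Betti numbers \cite{Wal} also yields
\eqref{eq:JL}, and Amann \cite{Am} used \eqref{eq:JL} to prove Hilali's
inequality $\dim H\geq\dim W$ for two-stage models.

More is known for special differentials. Hyperelliptic models satisfy
$\dim H\geq2^{-\chi_\pi}$ \cite{FFMM}. If $q=0$ and $d$ is quadratic,
then the model is the cochain algebra of a two-step nilpotent Lie
algebra. In that setting, Deninger and Singhof \cite{DS} bounded the
cohomology by means of a graded Euler characteristic, and Tirao
\cite{Tir} obtained the bound $2^{r+\lceil p/2\rceil}$. Grassberger, King
and Tirao \cite{GKT} improved this by computing the total homology of the
free two-step algebra. These three papers are the closest to ours, and
their methods supply our explicit estimates in the quadratic case.

The paper is organized as follows. In Section~2 we show that the
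quadratic case governs all the others. Theorem~\ref{thm:main} states that
every model of type $(p,q,r)$ satisfies
\begin{equation}\label{eq:new}
\dim H\big(\Lambda(U,V)\big)\ \geq\ h(p,q,r)\ \geq\
\alpha(p)\,\alpha(q)\,2^{r-q}.
\end{equation}
Here $h(p,q,r)$ is the dimension of the Koszul homology of $r$ generic
quadratic forms, and $\alpha(n)\geq2^{\lceil n/2\rceil}$ is given by an
explicit product. By Theorem~\ref{thm:sharp}, both inequalities become
equalities for a suitable model as soon as
$r\geq\binom p2+\binom{q+1}2$. Thus $\alpha(p)\alpha(q)$ is the largest
function of $p$ and $q$ by which \eqref{eq:JL} can be multiplied. If the
model has odd generators only, or is pure, then $h(p,q,r)$ is the exact
minimum for every $r$. We then sharpen the bound of Allday and Halperin
(Theorem~\ref{thm:rank}) and obtain new cases of
Conjecture~\ref{conj:TRC} (Corollary~\ref{cor:TRC}). We do not prove the
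conjecture for all two-stage spaces. Section~3 contains examples and
describes what is left undecided.

\section{Cohomology and Toral Rank of Two-Stage Models}

\subsection{Cohomology of two-stage models}
Fix $p,q\geq0$ and $r\geq q$. Let
\[
A=\Q[w_1,\dots,w_q]\otimes\Lambda(u_1,\dots,u_p),
\]
with the $w_i$ even and the $u_i$ odd. Only the parities of the
generators will matter for now. If $f=(f_1,\dots,f_r)$ is a sequence of
even elements in a graded commutative algebra $B$, we write $K(f;B)$ for
the Koszul complex $B\otimes\Lambda(v_1,\dots,v_r)$, with $dv_j=f_j$. Its
homology in word length $i$ in the $v_j$ is denoted $H_i(f;B)$. A model
of type $(p,q,r)$ is the complex $K(f;A)$ with $f_j=dv_j$, so its
cohomology is the direct sum of the spaces $H_i(f;A)$.

Let $\mu_1,\dots,\mu_m$ be the even quadratic monomials of $A$. These are
the $u_iu_l$ with $i<l$ and the $w_iw_l$ with $i\leq l$, so that
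\[
m=\binom p2+\binom{q+1}2 .
\]
Let $T=\Q[t_{j\sigma}\mid 1\leq j\leq r,\ 1\leq\sigma\leq m]$, with field
of fractions $L$. The \emph{generic quadratic forms} are
$\varphi_j=\sum_\sigma t_{j\sigma}\mu_\sigma$, and we set
\[
h_i(p,q,r)=\dim_L H_i(\varphi;L\otimes A),\qquad
h(p,q,r)=\sum_i h_i(p,q,r).
\]
Give the $u_i$ and $w_i$ \emph{weight} $1$, and the $v_j$ weight $2$.
Each weight component of $K(\varphi;T\otimes A)$ is a finite complex of
finite free $T$-modules, so specializing the $t_{j\sigma}$ can only
enlarge its homology. The specialization $(w_1^2,\dots,w_q^2,0,\dots,0)$
therefore shows that $h(p,q,r)$ is finite.

We quote two known computations. The Koszul homology of all the $u_iu_l$
in $\Lambda(u_1,\dots,u_n)$, and that of all the $w_iw_l$ in
$\Q[w_1,\dots,w_n]$, are each isomorphic to
$\bigoplus_\lambda S_\lambda(\Q^n)$. Here $S_\lambda$ is the Schur
functor, and $\lambda$ runs over the self-conjugate partitions. See
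\cite{Sigg} for the first, and \cite{JW,RR} for the second. Let $\tau(n)$
be the dimension of this sum, and define
\[
\alpha(n)=2^{-\binom n2}\,\tau(n).
\]
We have $\tau(0)=1$, and \cite{GKT} gives
\[
\tau(2n+1)=2^{n+1}\beta(n)^2,\quad
\tau(2n)=2^{n}\beta(n-1)\beta(n),\quad
\beta(n)=\prod_{1\leq i\leq j\leq n}\frac{2(i+j)-1}{2i-1},
\]
for the remaining values. The same paper shows that
$\alpha(n)\sim\kappa\, n^{1/8}2^{n/2}$, with $\kappa\approx1.38$.

We first estimate $h$. For a real polynomial $P$, let $\|P\|$ be the sum
of the absolute values of its coefficients.

\begin{proposition}\label{prop:generic}
For all $p,q\geq0$ and $r\geq q$:
\begin{enumerate}
\item $h(p,q,r)\geq\big\|(1+t)^{p+r}(1-t)^{r-q}\big\|$;
\item $h(p,q,r)\geq\alpha(p)\alpha(q)2^{r-q}$, with equality if $r\geq m$;
\item $\alpha(p)\geq2^{\lceil p/2\rceil}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We argue as in \cite{DS}. The Euler characteristic of the weight $n$
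component of $K(\varphi;L\otimes A)$, with respect to word length in the
$v_j$, is the coefficient of $t^n$ in
\[
\frac{(1+t)^p(1-t^2)^r}{(1-t)^q}=(1+t)^{p+r}(1-t)^{r-q}.
\]
The dimension of the homology of that component is at least the absolute
value of this coefficient.

(2) If $r\geq m$, then the $\varphi_j$ span the same $L$-vector space as
the $\mu_\sigma$. After a linear change of the $v_j$, the complex is the
tensor product of the two Koszul complexes quoted above and an exterior
algebra on $r-m$ cycles. Hence
\[
h(p,q,r)=\tau(p)\tau(q)2^{r-m}=\alpha(p)\alpha(q)2^{r-q}.
\]
In general, the complex for $r+1$ forms is the mapping cone of
multiplication by $\varphi_{r+1}$ on the complex for $r$ forms, after an
extension of the field. So $h(p,q,r+1)\leq2h(p,q,r)$, and the inequality
follows by descending induction on $r$.

(3) This is Tirao's estimate \cite{Tir}. Apply (1) with $q=0$ and
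$r=\binom p2$, and use
$\|P\|\geq|\operatorname{Re}P(\sqrt{-1})|+|\operatorname{Im}P(\sqrt{-1})|$.
Here $P(\sqrt{-1})=2^r(1+\sqrt{-1})^p$, so
$\tau(p)\geq2^{r+\lceil p/2\rceil}$.
\end{proof}

A general differential does not preserve weight. Nor can we simply
discard its higher-order terms, since this may enlarge the cohomology.
Instead, we shall view an arbitrary differential as a quadratic one whose
coefficients are themselves elements of $A$, and then make those
coefficients generic. The tool is the following form of semicontinuity,
which is a standard consequence of multiplicity theory
(cf.~\cite[App.A.2]{Ful}). We write $\ell$ for length over the relevant
local ring, and allow it to be infinite.

\begin{lemma}\label{lem:special}
Let $R$ be a commutative Noetherian ring, $C$ a bounded complex of
finitely generated $R$-modules, and $\fp$ a prime ideal. Suppose that
$x=(x_1,\dots,x_n)$ is a sequence in $R$ for which the ideals
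$\fp_l=\fp+(x_1,\dots,x_l)$, $0\leq l\leq n$, form a strictly increasing
chain of primes. Then, for every $i$,
\[
\ell\Big(H_i\big(C\otimes_RK(x;R)\big)_{\fp_n}\Big)\geq
\ell\big(H_i(C)_{\fp}\big).
\]
\end{lemma}

\begin{proof}
By induction we may take $n=1$. We may also localize, so that $R$ is
local with maximal ideal $\fp_1$. Put $M=H_i(C)$. The long exact sequence
of the mapping cone embeds $M/xM$ in $H_i(C\otimes_RK(x;R))$. It
therefore suffices to show that $\ell(M/xM)\geq\ell(M_\fp)$.

We may assume that $M/xM$ has finite length. Then every non-maximal prime
$\fq$ in the support of $M$ satisfies $x\notin\fq$ and $\dim R/\fq=1$.
For a subquotient $N$ of $M$, put
\[
e(N)=\ell(N/xN)-\ell(0:_Nx).
\]
The snake lemma shows that $e$ is additive in short exact sequences.
Choose a filtration of $M$ whose factors have the form $R/\fq$, with
$\fq$ prime. A factor contributes $0$ to $e(M)$ if $\fq$ is maximal, and
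contributes $\ell(R/(\fq,x))\geq1$ otherwise. Since $\fp$ is not maximal,
the only factors that survive localization at $\fp$ are those with
$\fq=\fp$. There are thus exactly $\ell(M_\fp)$ of these, and
$\ell(M/xM)\geq e(M)\geq\ell(M_\fp)$.
\end{proof}

In the next result we allow some extra odd generators, which will be
useful later.

\begin{proposition}\label{prop:reduce}
Let $B=A\otimes\Lambda(y_1,\dots,y_b)$, where $b\geq0$ and the $y_i$ are
odd. If $f_1,\dots,f_r$ are even elements of the ideal of $B$ generated
by $\mu_1,\dots,\mu_m$, then
\[
\dim_\Q H_i(f;B)\geq2^b\,h_i(p,q,r)\quad\text{for every }i.
\]
\end{proposition}

\begin{proof}
Write $f_j=\sum_\sigma c_{j\sigma}\mu_\sigma$. On taking even parts, we
may assume that each $c_{j\sigma}$ lies in $B^{\even}$. This is a finitely
generated commutative algebra, over which $B$ is a finite module. Let
$\fn$ be its augmentation ideal. We apply Lemma~\ref{lem:special} to
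\[
R=T\otimes B^{\even},\quad \fp=T\otimes\fn,\quad
C=K(\varphi;T\otimes B),\quad x_{j\sigma}=t_{j\sigma}-c_{j\sigma},
\]
with the $x_{j\sigma}$ taken in any order. In $R/\fp=T$, the element
$x_{j\sigma}$ differs from $t_{j\sigma}$ by a rational number. So the
ideals $\fp_l$ form a strictly increasing chain of primes. The last of
them is maximal, with residue field $\Q$.

Each term of $C$ is a module of polynomials in the $t_{j\sigma}$, and the
$c_{j\sigma}$ do not involve these variables. Hence $x$ is a regular
sequence on each term of $C$, and $C/(x)C=K(f;B)$. It follows that
$C\otimes_RK(x;R)$ is quasi-isomorphic to $K(f;B)$. The left-hand side in
Lemma~\ref{lem:special} is therefore at most $\dim_\Q H_i(f;B)$.

To compute the right-hand side, first invert the non-zero elements of
$T$, none of which lies in $\fp$. This turns $H_i(C)$ into
\[
H_i(\varphi;L\otimes A)\otimes\Lambda(y_1,\dots,y_b),
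\]
which has dimension $2^bh_i(p,q,r)$ over $L$. Give the $y_i$ weight $1$.
Then $\fn$ raises weight, and so acts nilpotently on this
finite-dimensional space. Thus the space is unchanged by further
localization at $\fp$. As the residue field of $R_\fp$ is $L$, we obtain
$\ell(H_i(C)_\fp)=2^bh_i(p,q,r)$.
\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
Let $\Lambda(U,V)$ be any two-stage, elliptic minimal model of type
$(p,q,r)$. For every $i$, its cohomology in word length $i$ in $V$ has
dimension at least $h_i(p,q,r)$. Consequently,
\[
\dim H\big(\Lambda(U,V)\big)\geq h(p,q,r)\geq
\max\Big\{\alpha(p)\alpha(q)2^{r-q},\
\big\|(1+t)^{p+r}(1-t)^{r-q}\big\|\Big\}.
\]
In particular,
$\dim H\big(\Lambda(U,V)\big)\geq
2^{\dim V-\dim U^{\even}+\frac12\dim U}$.
\end{theorem}

\begin{proof}
Each $dv_j$ is decomposable and of even degree. So each of its monomials
either contains two of the $u_i$, or is a product of at least two of the
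$w_i$. In either case it is divisible by some $\mu_\sigma$. Now apply
Proposition~\ref{prop:reduce} with $b=0$, and then
Proposition~\ref{prop:generic}.
\end{proof}

We record a consequence which, for large $\dim W$, replaces the linear
bound of \cite{Am} by an exponential one.

\begin{corollary}\label{cor:Hilali}
Let $c=1.364\ldots$ be the root of $c^4+c^{-2}=4$ that exceeds $1$. Every
two-stage, elliptic minimal model satisfies
$\dim H(\Lambda W,d)\geq c^{\dim W}$.
\end{corollary}

\begin{proof}
On the unit circle we have $|1+t|^2+|1-t|^2=4$, so there is a point on it
with $|1+t|=c^2$ and $|1-t|=c^{-1}$. Since $\|P\|\geq|P(t)|$ there,
Theorem~\ref{thm:main} gives the lower bound
$c^{2p+q+r}\geq c^{p+q+r}$.
\end{proof}

\subsection{Cases of equality}
The first condition below covers the models with odd generators only. The
second includes the \emph{pure} models, that is, those with $p=0$.

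\begin{theorem}\label{thm:sharp}
Let $r\geq q$, and suppose that one of the following holds:
\[
q=0,\qquad p\leq2,\qquad r=q,\qquad
r\geq\binom p2+\binom{q+1}2 .
\]
Then the least value of $\dim H\big(\Lambda(U,V)\big)$, over all
two-stage, elliptic minimal models of type $(p,q,r)$, is exactly
$h(p,q,r)$. In the third case this value is $2^{p+q}$. In the fourth it is
$\alpha(p)\alpha(q)2^{r-q}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we need only exhibit a model in each case.

Let $C=K(\varphi;T\otimes A)$. By generic freeness, there is a non-zero
$\pi\in T$ such that all the modules $H_i(C)[\pi^{-1}]$ are free over
$T[\pi^{-1}]$. Since $C$ is a bounded complex of free $T$-modules, its
homology commutes with specialization at any point where $\pi\neq0$.
Choose a rational such point. We obtain quadratic forms
$f_1,\dots,f_r\in A$ whose Koszul homology has dimension $h(p,q,r)$.

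If $q=0$, put $|u_i|=3$ and $|v_j|=5$. If $p\leq2$, put $|w_i|=4$ and
$|v_j|=7$, and give $u_1$ and $u_2$, when present, the degrees $3$ and
$5$. In both cases every $\mu_\sigma$ has degree $|v_j|+1$. So $K(f;A)$
is a two-stage, elliptic minimal model, as required.

If $r=q$, take a product of $p$ odd spheres and $q$ even spheres. Its
cohomology has dimension $2^{p+q}$, which is the lower bound of
Proposition~\ref{prop:generic}(1).

If $r\geq m$, put $|u_i|=3$ and $|w_i|=2$. Set $dv_\sigma=\mu_\sigma$ for
$\sigma\leq m$, with $|v_\sigma|=|\mu_\sigma|-1$, and let the other $v_j$
be cocycles of degree $3$. The cohomology then has dimension
$\tau(p)\tau(q)2^{r-m}=\alpha(p)\alpha(q)2^{r-q}$.
\end{proof}

\subsection{New cases of the conjecture}
We attach two integers to a model. The first refines our bound on the
cohomology, and the second refines the bound $\rk_0\leq-\chi_\pi$.

For a two-stage model, let $s$ be the least number of odd-degree elements
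$g_1,\dots,g_s\in\Lambda U$ such that $dV$ lies in the ideal
\[
(w_1,\dots,w_q)^2+(g_1,\dots,g_s)^2
\]
of $\Lambda U$. The $g_i$ need not be generators. Taking $g_i=u_i$ shows
that $s\leq p$.

\begin{theorem}\label{thm:relative}
A two-stage, elliptic minimal model of type $(p,q,r)$ satisfies
\[
\dim H\big(\Lambda(U,V)\big)\geq2^{p-s}\,h(s,q,r)\geq
2^{-\chi_\pi+\lceil q/2\rceil-\lfloor s/2\rfloor}.
\]
\end{theorem}

\begin{proof}
Write $f_j=dv_j$ as
\[
f_j=\sum_{i\leq l}c_{jil}\,w_iw_l+\sum_{i<l}c'_{jil}\,g_ig_l,
\]
with even coefficients in $A=\Lambda U$. Let
$B=A\otimes\Lambda(y_1,\dots,y_s)$, with the $y_i$ odd. Define
$f'_j\in B$ by replacing each displayed product $g_ig_l$ with $y_iy_l$.

The algebra $B$ is also the exterior algebra over $A$ on the elements
$y_i-g_i$, and $f_j'-f_j$ lies in the ideal $J$ that these generate.
Filter $K(f';B)$ by the powers of $J$. The associated graded complex is a
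sum of $2^s$ copies of $K(f;A)$, whence
\[
\dim H(f';B)\leq2^s\dim H(f;A).
\]
Next apply Proposition~\ref{prop:reduce} to $f'$, with the roles of the
$u_i$ and the $y_i$ exchanged. This gives
$\dim H(f';B)\geq2^ph(s,q,r)$, and proves the first inequality. The
second follows from parts (2) and (3) of Proposition~\ref{prop:generic}.
\end{proof}

Now let $(\Lambda W,d)$ be any elliptic minimal model. For
$\xi\in W^{\odd}$, let $\omega(\xi)$ be the component of $d\xi$ in
$\Lambda^2W^{\odd}$. These forms are dual to the Whitehead products of
odd-degree homotopy classes. Let $a\geq0$ be the largest integer for
which some product $\omega(\xi_1)\cdots\omega(\xi_a)$ is non-zero, where
the $\xi_i$ are homogeneous and may be repeated. If some linear
combination of the forms $\omega(\xi)$ has rank $2j$, then its $j$th
power is non-zero, and so $a\geq j$.

Allday and Puppe \cite{AP1,AP2} bounded the toral rank in terms of
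Whitehead products, by analysing the equation $D^2=0$ in
\eqref{eq:Borel}. When $W^{\even}=0$, their bound by the dimension of the
centre of the homotopy Lie algebra is stronger than the one below. Jessup
and Lupton \cite[Th.2.9]{JL} adapted their argument to admit even
generators, in restricted degrees. We begin from the same equation, but
need no hypothesis on the even generators.

\begin{theorem}\label{thm:rank}
Every simply connected elliptic space $X$ satisfies
$\rk_0(X)\leq-\chi_\pi-a$.
\end{theorem}

\begin{proof}
Take an extension \eqref{eq:Borel} with $n=\rk_0(X)$ whose middle term
has finite-dimensional cohomology. Write
\[
R=\Lambda A_n\otimes\Lambda W^{\even}=\Q[x_1,\dots,x_N],\qquad
\fm=(x_1,\dots,x_N),
\]
so that $N=n+\dim W^{\even}$. The middle term is $K=\bigoplus_iK_i$, where
$K_i=R\otimes\Lambda^iW^{\odd}$. For reasons of parity,
\[
D=D_{-1}+D_1+D_3+\cdots,
\]
where the derivation $D_j$ maps $K_i$ to $K_{i+j}$.

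The complex $(K,D_{-1})$ is the associated pure model. It is the Koszul
complex over $R$ of the elements $P_\xi=D_{-1}\xi$, with $\xi$ running
through a homogeneous basis of $W^{\odd}$. Each $P_\xi$ lies in $\fm^2$:
minimality of $d$ excludes linear terms in $W^{\even}$, and the
inequality $|\xi|\geq3$ excludes linear terms in $A_n$. Since the pure
model has finite-dimensional homology, the $P_\xi$ generate an
$\fm$-primary ideal, which has grade $N$. Depth sensitivity of the Koszul
complex \cite[Th.1.6.17]{BH} now gives
\begin{equation}\label{eq:vanish}
H_i(K,D_{-1})=0\quad\text{for }i>k,\qquad
k=\dim W^{\odd}-N=-\chi_\pi-n .
\end{equation}
We must show that $a\leq k$.

From $D^2=0$ we have $D_{-1}D_1+D_1D_{-1}=0$. Evaluating this on
$x_\nu$ shows that $\eta_\nu=D_1x_\nu\in K_1$ is a $D_{-1}$-cycle.
Evaluating it on $\xi$ gives
\[
D_{-1}(D_1\xi)=-\sum_\nu\frac{\partial P_\xi}{\partial x_\nu}\,\eta_\nu .
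\]
The partial derivatives lie in $\fm$. Hence we may write
$D_{-1}(D_1\xi)=\sum_\nu x_\nu z_{\xi\nu}$, for some $D_{-1}$-cycles
$z_{\xi\nu}\in K_1$.

Adjoin odd generators to form $K'=K\otimes\Lambda(e_1,\dots,e_N)$, and
extend $D_{-1}$ to a differential $\delta$ by setting
$\delta e_\nu=x_\nu$. The ideals $F^j=K_{\geq j}\otimes\Lambda(e)$ satisfy
$F^iF^j\subseteq F^{i+j}$. By construction,
\[
\gamma_\xi=D_1\xi-\sum_\nu e_\nu z_{\xi\nu}
\]
is a $\delta$-cycle that lies in $F^1$.

We claim that for $j>k$, every $\delta$-cycle $c\in F^j$ is a boundary in
$K'$. Let $c_j$ be the component of $c$ in $K_j\otimes\Lambda(e)$. The
component of $\delta c$ in $K_{j-1}\otimes\Lambda(e)$ is
$(D_{-1}\otimes1)c_j$, so this vanishes. By \eqref{eq:vanish}, we have
$c_j=(D_{-1}\otimes1)b$ for some $b\in K_{j+1}\otimes\Lambda(e)$. Then
$c-\delta b$ is a cycle in $F^{j+1}$. As $F^j=0$ for large $j$, repeating
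this step proves the claim.

Finally, let $\varepsilon\colon K'\to\Lambda W^{\odd}$ be the algebra map
that kills all the $x_\nu$ and $e_\nu$. We have $\varepsilon\delta=0$.
Also $\varepsilon(\gamma_\xi)=\omega(\xi)$, because $D$ reduces to $d$
modulo $A_n$. For $j>k$, the claim shows that every product
$\gamma_{\xi_1}\cdots\gamma_{\xi_j}$ is a boundary. Applying
$\varepsilon$ gives $\omega(\xi_1)\cdots\omega(\xi_j)=0$. Thus $a\leq k$.
\end{proof}

\begin{corollary}\label{cor:TRC}
Let $X$ be a simply connected elliptic space with a two-stage minimal
model of type $(p,q,r)$. Then $\dim H(X;\Q)\geq2^{\rk_0(X)}$ whenever
$s\leq2a+q+1$. In particular, Conjecture~\ref{conj:TRC} holds for $X$ in
each of the following cases:
\begin{enumerate}
\item $\dim U^{\odd}\leq\dim U^{\even}+1$;
\item some linear combination of the forms
$\omega(v)\in\Lambda^2U^{\odd}$, $v\in V$, has rank at least $p-q-1$.
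\end{enumerate}
With no further hypothesis, we have
$\dim H(X;\Q)\geq2^{(\rk_0(X)+\dim V)/2}$. So the conjecture also holds
whenever $\rk_0(X)\leq\dim V$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:relative} and \ref{thm:rank} give
\[
\dim H(X;\Q)\geq2^{\rk_0(X)+a+\lceil q/2\rceil-\lfloor s/2\rfloor}.
\]
If $s\leq2a+q+1$, then $\lfloor s/2\rfloor\leq a+\lceil q/2\rceil$. This
hypothesis holds in cases (1) and (2), since $s\leq p$. For the last
assertions, note that the exponent $r-q+\frac12(p+q)$ in
Theorem~\ref{thm:main} equals $\frac12(r-\chi_\pi)$.
\end{proof}

\begin{remark}
In case (2), a single form of maximal rank on $U^{\odd}$ is enough. The
degrees of the generators, and all the other terms of the differential,
are unrestricted.
\end{remark}

\section{Examples, Comments and Questions}

\subsection{The size of the bounds}
For $n=0,\dots,5$, the values of $\alpha(n)$ are
\[
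1,\quad2,\quad3,\quad\tfrac92,\quad\tfrac{105}{16},\quad\tfrac{1225}{128}.
\]
The first explicit bound in Theorem~\ref{thm:main} is the better one when
$r$ is large, and the second is the better one when $r$ is close to $q$
and $\dim U$ is large.

\begin{example}
For type $(6,0,15)$, inequality \eqref{eq:JL} gives $32768$. By
Theorem~\ref{thm:sharp}, the true minimum is $\tau(6)=452760$.

For type $(p,q,q+1)$, inequality \eqref{eq:JL} gives $2$. Put $n=p+q+1$.
Theorem~\ref{thm:main} then gives
\[
\dim H\big(\Lambda(U,V)\big)\geq\|(1+t)^n(1-t)\|
=2\binom{n}{\lfloor n/2\rfloor}.
\]
\end{example}

\subsection{Spaces of unexpectedly large toral rank}
Jessup and Lupton describe three two-stage models whose rational toral
rank exceeds $r-q$. For these, \eqref{eq:JL} does not imply the
conjecture. All three are covered by Corollary~\ref{cor:TRC}.

\begin{example}
The only non-zero differential in \cite[Ex.3.1]{JL} is
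$w^2-u_1u_2(u_4u_5+u_3u_6)$, so $s\leq2$ and $q=1$. In \cite[Ex.3.2]{JL}
the non-zero differentials are $u_1u_5$ and $u_1u_2u_3u_4$. Here the
elements $u_1,u_2,u_5$ show that $s\leq3$, while $a=1$. The product in
\cite[Ex.3.3]{JL} has non-zero differentials $x^2$ and
$w^2+u_1\cdots u_6$, so $s\leq2$ and $q=2$. In each case
$s\leq2a+q+1$.
\end{example}

\subsection{Remaining cases}
Theorem~\ref{thm:sharp} omits the types with $p\geq3$, $q\geq1$ and
$q<r<m$. The lower bound $h(p,q,r)$ is valid for these types, but we have
not shown that it is attained. The difficulty is one of grading. If
$p\geq3$ and all the $u_iu_l$ have the same degree, then that degree is
congruent to $2$ modulo $4$, whereas the degree of $w_1^2$ is divisible
by $4$. So a generic quadratic form cannot be made homogeneous.

\begin{question}
For these remaining types, by how much can the least dimension of the
cohomology exceed $h(p,q,r)$?
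\end{question}

As for Conjecture~\ref{conj:TRC}, Theorem~\ref{thm:sharp} shows that the
cohomology of a two-stage space can be exponentially smaller than
$2^{-\chi_\pi}$. Hence the conjecture for all two-stage spaces cannot
follow from a bound that depends only on the type, combined with
$\rk_0\leq-\chi_\pi$. One needs to know how the differential lowers the
toral rank, and Theorem~\ref{thm:rank} takes account of its quadratic
part only. By Theorem~\ref{thm:relative}, a positive answer to the
following question would settle the matter.

\begin{question}
Does every two-stage, elliptic space satisfy
\[
\rk_0(X)\leq-\chi_\pi+\lceil q/2\rceil-\lfloor s/2\rfloor\,?
\]
\end{question}

\end{document}
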